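\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal T^\ve}
\newcommand{\M}{\mathcal M^\ve}
\newcommand{\KK}{\mathbb K}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Sy}{S}

\title[Water transport in turgid plant tissues]{Homogenization of osmotic water transport in turgid plant tissues: a nonlinear composite transport law}
\author{Claude}
\date{Autonomous unpublished manuscript}

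\begin{document}

\begin{abstract}
In a turgid plant tissue, the jump of osmotic pressure across a cell membrane is comparable to the pressure differences that move water through the whole tissue. We homogenize a cell-scale model in this regime. It couples Stokes flow in the cells, Darcy flow in walls and plasmodesmata, and convection and diffusion of a solute. For arbitrary bounded nonnegative initial concentrations, weak solutions exist globally in time. Along subsequences they converge to a solution of a cross-diffusion system for two concentrations and one water potential. No cut-off of the velocity is used. The effective fluxes obey an Onsager law, whose matrix depends on the concentrations through a coupled flow and diffusion problem on the unit cell. From this law we obtain the turgor relation, the decrease of hydraulic conductivity with concentration, and the reflection coefficient of the composite transport model. The whole family converges whenever the limit problem has a positive Lipschitz solution. In two dimensions the osmotic law may be linear. In three dimensions it must grow like $c^m$ with $m>6/5$ at large concentration, as the second virial law does.
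\end{abstract}

\maketitle

\noindent{\it AMS subject classifications:} 35B27, 35K59, 35Q92, 76M50, 76S05, 76D07, 92C80

\section{Introduction}

Water has three routes through a plant tissue. It can seep along the porous cell walls, which form the \emph{apoplast}. It can move through plasmodesmata within the network of cell interiors, the \emph{symplast}. It can also cross the cell membranes, and there it responds to osmosis. Physiologists summarize the outcome in two principles. The first is local equilibrium: a cell and its wall share one water potential $\Psi=p-\Pi$, where $p$ is the hydrostatic and $\Pi$ the osmotic pressure, while their hydrostatic pressures differ by the turgor \cite{Molz,Nobel,Rockwell}. The second is the \emph{composite transport model}: the tissue acts as a leaky membrane, whose reflection coefficient is the share of the conductance carried by the cell-to-cell routes \cite{Steudle00,SteudlePeterson}. Both principles are usually justified with networks of resistors. We derive them from the equations of flow and diffusion on the scale of a cell.

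Chavarr\'{\i}a-Krauser and Ptashnyk \cite{CKP} formulated such equations and homogenized them. Their limit is a Darcy law with an additional force $\boldsymbol M(c_s-c_a)$, where $c_s$ and $c_a$ are the symplastic and apoplastic concentrations. In their analysis the convective velocity is cut off, and the osmotic pressure is of the order of the relative cell size $\ve$. Because of this scaling, the two hydrostatic pressures coincide in the limit, so there is no turgor. Moreover, $\boldsymbol M=0$ when the osmotic coefficient is uniform over the membrane, since the net flux through the boundary of a rigid cell vanishes. Osmosis then drops out of the limit.

Here the osmotic pressure is of order one and the velocity is not cut off. We prove that the tissue is governed by
\begin{equation}\label{macro}
\begin{aligned}
(U_0,U_s,U_a)&=-\KK(\lambda_s,\lambda_a)\big(\nabla\Psi,\nabla\Pi(c_s),\nabla\Pi(c_a)\big),\qquad \lambda_l=c_l\,\Pi'(c_l),\\
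\dv U_0&=0,\\
|Y_l|\,\partial_tc_l+\dv(c_lU_l-A_l\nabla c_l)&=R_l(x,c_s,c_a),\qquad l=s,a,
\end{aligned}
\end{equation}
with hydrostatic pressures $p_l=\Psi+\Pi(c_l)$ (Theorem~\ref{thm:main}). In this system $U_0$ is the water flux, $U_s$ and $U_a$ carry the solute, $|Y_l|$ are volume fractions, $A_l$ are effective diffusivities and $R_l$ are sources. The matrix $\KK$ is symmetric, positive semidefinite and nonincreasing in $\lambda_s$ and $\lambda_a$. It depends on concentration because water crossing a membrane leaves its solute behind, which creates an opposing osmotic pressure. Physiologists know this as the unstirred layer effect \cite{Diamond}. The permeability of \cite{CKP} is one block of $\KK(0,0)$, and the reflection coefficient of the composite transport model follows from $\KK$ (Theorem~\ref{thm:structure}).

Free energy identities for osmotic flow are given in \cite{LPP,MLE}, and a tissue model is built directly on such an identity in \cite{Mori}. The homogenization results for plant tissues in \cite{PP1,PP2} concern the interaction of mechanics and chemistry. Eden \cite{Eden} homogenizes osmotically moving membranes, locally in time and without fluid flow. Closest to our cell problem is the work on electrolytes in porous media \cite{ABDMP,AMP,Looker,MP}. There, coupled cell problems give a symmetric Onsager tensor, and we use the same cancellation between convection and the force exerted by the solute. Those results concern equations linearized about an equilibrium. Entropy estimates were used to homogenize nonlinear systems without flow in \cite{BGN,JP}. To our knowledge, no tissue law with turgor has previously been derived from a nonlinear model of osmotic flow.

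The limit is singular. The osmotic force acts on a surface of area $O(\ve^{-1})$, and a direct estimate of it bounds the velocity only by $O(\ve^{-1})$. We bound the velocity through the dissipation of free energy instead, which gives no pointwise bound for the concentrations. In addition, the oscillations of size $\ve$ in the concentrations drive a flow of order one, so flow and diffusion cannot be homogenized one after the other. We pass to the limit by expanding the osmotic pressure on the membranes to first order, using the variable $\sqrt{\Pi(c)}$.

The result has two limitations. In three dimensions, an osmotic law that is linear for \emph{all} concentrations is covered only under an extra integrability hypothesis; see the remark after Theorem~\ref{thm:main}. Also, we prove uniqueness for \eqref{macro} only in the weak--strong sense (Theorem~\ref{thm:unique}), so in general the convergence is along subsequences.

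Section~\ref{sec:bio} explains the scaling, and Section~\ref{sec:micro} states the microscopic problem. Existence and uniform estimates are proved in Section~\ref{sec:exist}. The macroscopic equations are derived in Section~\ref{sec:macro} and studied in Section~\ref{sec:prop}. The Appendix collects the facts about unfolding that we use.

\subsection{Osmotic pressure and free energy}
For dilute solutions $\Pi$ is linear in $c$ (van 't Hoff's law). Concentrated solutions are described by virial laws such as $\Pi(c)=c+Bc^2$ with $B>0$ \cite{Elliott}. To a given $\Pi$ we associate
\[
f(c)=\int_1^c\!\int_1^{\sigma}\frac{\Pi'(r)}{r}\,dr\,d\sigma,\qquad \lambda(c)=c\,\Pi'(c),\qquad u=\sqrt{\Pi(c)},\qquad \rho(c)=\frac{4\Pi(c)}{\lambda(c)} .
\]
Here $f\ge0$ is the free energy density and $\lambda$ is the osmotic modulus. They satisfy
\begin{equation}\label{gibbs}
cf''=\Pi',\qquad cf'-f=\Pi-\Pi(1),\qquad f''(c)\,\nabla c\otimes\nabla c=\rho(c)\,\nabla u\otimes\nabla u .
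\end{equation}
By the first identity, the free energy released by convection is the work done by the osmotic pressure.

\section{Biophysical model}\label{sec:bio}

Consider a rigid tissue of size $L$ made of cells of size $\ve L$. The membranes reflect the solute completely. The outward water flux through a membrane of conductance $L_p$ is then $q=L_p([p]-[\Pi])$, where $[\,\cdot\,]$ is the inner value minus the outer value \cite{KK}. We measure both $p$ and $\Pi$ in units of a typical osmotic pressure $P$. We measure velocities in units of $k_wP/L$, where $k_w$ is the hydraulic conductivity of the wall. The membrane law becomes
\begin{equation}\label{law}
[p]-[\Pi]=\ve\kappa\,q,\qquad \kappa=\frac{k_w}{L_p\,\ve L}.
\end{equation}
We keep $\kappa$ of order one, so that crossing a cell and flowing around it meet comparable resistances. The scalings of $\kappa$, of the viscosity and of the solute transport are those of \cite{CKP}. The difference is that \cite{CKP} has a multiple of $\ve[c]$ in place of $[\Pi]$.

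The solute crosses the membranes only through transport proteins. We take these to be in a quasi-stationary state, so that the efflux is a saturating function $g(c_s,c_a)$. An example is the law obtained in \cite[Section~2.2]{CKP},
\[
g(c_s,c_a)=\vartheta_0\,\frac{k_1k_3c_s-k_2k_4c_a}{k_2+k_3+k_1c_s+k_4c_a}.
\]

\section{Mathematical formulation of the microscopic model}\label{sec:micro}

Let $d\in\{2,3\}$, $\Omega=Y=(0,1)^d$, $\ve^{-1}\in\mathbb N$, and $\Omega_T=(0,T)\times\Omega$ with $T>0$ arbitrary. The cell interior is a smooth domain $Y_z$ with $\overline{Y_z}\subset Y$. Its boundary $\Gamma$ is the membrane, with outer normal $n$. The apoplast $Y_a=Y\setminus\overline{Y_z}$ is connected. The part of the wall that contains plasmodesmata is a set $Y_p\subset Y_a$, a finite union of Lipschitz domains with disjoint closures. The symplast $Y_s$ is the interior of $\overline{Y_z\cup Y_p}$. Each component $P$ of $Y_p$ is attached to $Y_z$ along a nonempty relatively open set $\Gamma_P\subset\Gamma\cap\partial P\cap Y_s$. As in \cite{CKP}, symplast and apoplast overlap in $Y_p$.

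Let $E_j$ be the interior of $\bigcup_{k\in\mathbb Z^d}(k+\overline{Y_j})$, and set $\Omega_j^\ve=\Omega\cap\ve E_j$ and $\Gamma^\ve=\partial\Omega_z^\ve$. The index $l$ always ranges over $\{s,a\}$. We assume that the intersection of $E_l$ with any open box with integer vertices is a connected Lipschitz domain. For a periodic coefficient we write, for example, $K_a^\ve(x)=K_a(x/\ve)$.

With $\Sy v=\frac12(\nabla v+\nabla v^{\mathsf T})$, the flow is divergence free in each of the three regions and satisfies
\begin{equation}\label{flow}
-2\ve^2\eta\dv\Sy v_s+\nabla p_s=0\ \text{ in }\Omega_z^\ve,\qquad v_s=-K_p^\ve\nabla p_s\ \text{ in }\Omega_p^\ve,\qquad v_a=-K_a^\ve\nabla p_a\ \text{ in }\Omega_a^\ve .
\end{equation}
On $\Gamma^\ve$ put $q=v_a\cdot n$, and let $\hat p=p_s-2\ve^2\eta(\Sy v_s)n\cdot n$, evaluated from inside the cell. We require
\begin{equation}\label{memb}
\hat p-p_a=\Pi(c_s)-\Pi(c_a)+\ve\kappa^\ve q,\qquad v_s|_{\Omega_z^\ve}\times n=0 .
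\end{equation}
Where plasmodesmata are attached, $\hat p$ equals the pressure in $\Omega_p^\ve$. The flux leaving a cell interior, minus the flux that continues into $\Omega_p^\ve$, equals $q$. No water crosses the remaining boundary of $\Omega_s^\ve$. On $\partial\Omega$ the outward normal component of $v_a$ is a given function $v_D$.

The concentrations satisfy
\begin{equation}\label{solute}
\partial_tc_l+\dv(c_lv_l-D_l^\ve\nabla c_l)=F_l(x,c_l)\ \text{ in }(0,T)\times\Omega_l^\ve,\qquad c_l(0)=c_l^0 .
\end{equation}
The total solute flux from symplast to apoplast across $\Gamma^\ve$ is $\ve g(c_s,c_a)$, and no solute crosses the other boundaries. We put $\iota_s=1$, $\iota_a=-1$ and $g_l=-\iota_lg$.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item The matrices $K_a,K_p,D_s,D_a$ are periodic, measurable, symmetric, bounded and uniformly positive definite. Also $\eta>0$, $\kappa\in L^\infty(\Gamma)$ and $\inf\kappa>0$.
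\item $\Pi\in C^2([0,\infty))$, $\Pi(0)=0$, and $C^{-1}(1+c)^{m-1}\le\Pi'(c)\le C(1+c)^{m-1}$, where $m\ge1$ if $d=2$ and $m>6/5$ if $d=3$.
\item $F_l$ and $g$ are bounded and Lipschitz continuous, and $F_l\ge0$, $g_l\ge0$ when $c_l=0$.
\item $0\le c_l^0\in L^\infty(\Omega)$, and $v_D$ is the normal trace of a divergence free $V_D\in C^1(\overline\Omega)^d$.
\end{itemize}
\end{assumption}

The growth condition restricts only large concentrations, so $\Pi$ may be linear on any prescribed bounded interval. Constants $C$ are independent of $\ve$. The function $\rho$ is continuous on $[0,\infty)$ and lies between two positive constants. Moreover,
\begin{equation}\label{elem}
c+c^m\le C\Pi(c),\qquad f'(c)\le\Pi(c)\le C(1+f(c)),\qquad \nabla c=\frac{2u\nabla u}{\Pi'(c)} .
\end{equation}
When $c_l=0$, we define $F_lf'(c_l)$ as $-\infty$ if $F_l>0$ and as $0$ if $F_l=0$, and we treat $g_lf'(c_l)$ in the same way. We have $F_l,g_l\ge-Cc_l$, and $cf'(c)\to0$ as $c\to0$. Hence
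\begin{equation}\label{usc}
F_lf'(c_l)\text{ and }g_lf'(c_l)\text{ are upper semicontinuous and at most }C(1+u_l^2).
\end{equation}

Let $X$ be the space of triples $W=(W_s,W_a,Q)\in L^2(Y_s)^d\times L^2(Y_a)^d\times L^2(\Gamma)$ such that $W_s|_{Y_z}$ lies in $H^1$ and has zero tangential trace. Put
\[
a(W,W')=2\eta\int_{Y_z}\Sy W_s:\Sy W_s'+\int_{Y_p}K_p^{-1}W_s\cdot W_s'+\int_{Y_a}K_a^{-1}W_a\cdot W_a'+\int_\Gamma\kappa QQ' .
\]
Let $\T$ be the unfolding operator and $\M$ the cell average; see the Appendix. The space $X^\ve$ consists of the triples $w=(w_s,w_a,q_w)$ on $\Omega_s^\ve$, $\Omega_a^\ve$, $\Gamma^\ve$ with $\T w\in L^2(\Omega;X)$. We set $a^\ve(v,w)=\int_\Omega a(\T v,\T w)\,dx$. This is the dissipation form of \eqref{flow}--\eqref{memb}, with weight $\ve^2$ on the viscous term and $\ve$ on the membrane term. Conservation of water is expressed by the closed subspaces
\begin{align*}
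\V^\ve&=\Big\{w\in X^\ve:\ \int_{\Omega_l^\ve}w_l\cdot\nabla\varphi=\iota_l\int_{\Gamma^\ve}q_w\varphi\ \text{ for all }\varphi\in H^1(\Omega_l^\ve),\ l=s,a\Big\},\\
\V_\#&=\Big\{W\in X:\ \int_{Y_l}W_l\cdot\nabla\varphi=\iota_l\int_\Gamma Q\varphi\ \text{ for all }\varphi\in H^1_\#(Y_l),\ l=s,a\Big\}.
\end{align*}
Here $H^1_\#(Y_l)$ denotes the periodic functions in $H^1_{\rm loc}(E_l)$. Note that $\int_\Gamma Q=0$ for $W\in\V_\#$.

To lift the boundary data, fix $\zeta\in C_c^\infty(Y)$ with $\zeta=1$ near $\overline{Y_z}$. On the cell $\ve(k+Y)$, the Poincar\'e lemma gives $V_D=\dv B^k$ with the skew matrix field
\[
B^k(\ve k+z)=\int_0^1\sigma^{d-2}\big(V_D(\ve k+\sigma z)\otimes z-z\otimes V_D(\ve k+\sigma z)\big)\,d\sigma .
\]
On that cell put $V^\ve=V_D-\dv\big(\zeta(x/\ve-k)B^k\big)$. Then $V^\ve$ is divergence free, vanishes near $\overline{\Omega_z^\ve}$, and equals $V_D$ near the cell faces. Since $V_D\in C^1$, $\T V^\ve$ converges uniformly to a bounded field $V^0(x,y)$ with
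\begin{equation}\label{lift}
\int_{Y_a}V^0\cdot(\xi+\nabla_y\varphi)\,dy=V_D(x)\cdot\xi\qquad\text{for }\xi\in\mathbb R^d,\ \varphi\in H^1_\#(Y_a).
\end{equation}
We also write $V^\ve$ for the triple $(0,V^\ve,0)$.

\section{Existence and a priori estimates}\label{sec:exist}

The free energy and its dissipation are
\[
\F^\ve=\sum_l\int_{\Omega_l^\ve}f(c_l),\qquad \D^\ve=a^\ve(v,v)+\sum_l\int_{\Omega_l^\ve}\rho(c_l)D_l^\ve\nabla u_l\cdot\nabla u_l .
\]

\begin{definition}\label{def:micro}
A weak solution of \eqref{flow}--\eqref{solute} consists of concentrations $0\le c_l\in L^2((0,T)\times\Omega_l^\ve)$ and a flow $v=(v_s,v_a,q)$ with
\[
f(c_l)\in L^\infty(0,T;L^1),\qquad u_l\in L^2(0,T;H^1),\qquad v-V^\ve\in L^2(0,T;\V^\ve),
\]
which satisfy the following three conditions. For a.e.\ $t$ and all $w\in\V^\ve$,
\begin{equation}\label{wflow}
a^\ve(v,w)+\int_{\Gamma^\ve}\big(\Pi(c_s)-\Pi(c_a)\big)q_w=0 .
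\end{equation}
For all Lipschitz functions $\varphi$ with $\varphi(T)=0$,
\begin{equation}\label{wsol}
\int_0^T\!\!\int_{\Omega_l^\ve}\big(c_l\partial_t\varphi+(c_lv_l-D_l^\ve\nabla c_l)\cdot\nabla\varphi+F_l\varphi\big)+\ve\int_0^T\!\!\int_{\Gamma^\ve}g_l\varphi+\int_{\Omega_l^\ve}c_l^0\varphi(0)=0 .
\end{equation}
For a.e.\ $t$,
\begin{equation}\label{energy}
\F^\ve(t)+\int_0^t\D^\ve\le\F^\ve(0)+\int_0^t\Big[a^\ve(v,V^\ve)+\int_{\Omega_a^\ve}V^\ve\cdot\nabla\Pi(c_a)+\sum_l\Big(\int_{\Omega_l^\ve}F_lf'(c_l)+\ve\int_{\Gamma^\ve}g_lf'(c_l)\Big)\Big].
\end{equation}
\end{definition}

Since $d\le3$, traces of $H^1$ functions lie in $L^4$. Thus $\Pi(c_l)=u_l^2\in L^2(\Gamma^\ve)$ for a.e.\ $t$, and \eqref{wflow} makes sense.

\subsection{Estimates for velocities and pressures}

\begin{lemma}\label{lem:cell}
The form $a$ is coercive on $X$, with the $H^1$ norm in $Y_z$ and $L^2$ norms elsewhere. There is a bounded linear map $L^2(Y_s)\ni\gamma\mapsto(W_s,0,Q)\in X$ such that
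\[
\int_{Y_s}(W_s\cdot\nabla\varphi+\gamma\varphi)=\int_\Gamma Q\varphi\qquad\text{for all }\varphi\in H^1(Y_s).
\]
\end{lemma}

\begin{proof}
By Korn's second inequality and Rellich's theorem, coercivity follows if every rigid motion $W$ with $W\times n=0$ on $\Gamma$ vanishes. Its curl is constant and has integral $\int_\Gamma n\times W=0$ over $Y_z$. So $W$ is a constant vector parallel to every normal of $\Gamma$, and hence $W=0$.

In $Y_z$, choose $W_s\in H^1$ with $\dv W_s=\gamma$ and $W_s=\alpha n$ on $\Gamma$, where $\alpha=|\Gamma|^{-1}\int_{Y_z}\gamma$; see \cite[Section~I.2]{GR}. In each component $P$ of $Y_p$, let $W_s$ be the gradient of a solution of the Neumann problem $\int_P(W_s\cdot\nabla\varphi+\gamma\varphi)=\alpha_P\int_{\Gamma_P}\varphi$, where $\alpha_P=|\Gamma_P|^{-1}\int_P\gamma$. Then $Q=\alpha+\sum_P\alpha_P\mathbf 1_{\Gamma_P}$ has the required property.
\end{proof}

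\begin{lemma}\label{lem:press}
Let \eqref{wflow} hold at a given time. There are pressures $p_a\in H^1(\Omega_a^\ve)$, of mean zero, and $p_s\in L^2(\Omega_s^\ve)$ such that $v_a=-K_a^\ve\nabla p_a$ and the following hold. For $W\in\V_\#$, $\phi\in C_c^\infty(\Omega)$ and $w=\phi\,W(\cdot/\ve)$,
\begin{equation}\label{osc}
a^\ve(v,w)+\int_{\Gamma^\ve}(u_s^2-u_a^2)\,\phi\,Q(x/\ve)=\sum_l\int_{\Omega_l^\ve}p_l\,W_l(x/\ve)\cdot\nabla\phi .
\end{equation}
With $h=p_a+u_s^2-u_a^2$ on $\Gamma^\ve$, for a.e.\ $x$ and every number $\bar h$,
\begin{equation}\label{ps}
\|\T p_s(x,\cdot)-\bar h\|_{L^2(Y_s)}\le C\big(\ve\|\T v(x,\cdot)\|_X+\|\T h(x,\cdot)-\bar h\|_{L^2(\Gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{wflow} with $(0,w_a,0)$, where $w_a$ is orthogonal to all gradients. This shows that $(K_a^\ve)^{-1}v_a=-\nabla p_a$ for some $p_a\in H^1(\Omega_a^\ve)$.

For $w=(w_s,0,q_w)\in X^\ve$, write $\Dv w=\gamma\in L^2(\Omega_s^\ve)$ if $\int(w_s\cdot\nabla\varphi+\gamma\varphi)=\int_{\Gamma^\ve}q_w\varphi$ for all $\varphi\in H^1(\Omega_s^\ve)$. Set $\Lambda(w)=a^\ve(v,w)+\int_{\Gamma^\ve}hq_w$. If $\Dv w=0$, then $\int_{\Gamma^\ve}q_w=0$, and a Neumann problem provides $w_a$ with $(w_s,w_a,q_w)\in\V^\ve$. We have $-\int\nabla p_a\cdot w_a=\int_{\Gamma^\ve}p_aq_w$, so \eqref{wflow} gives $\Lambda(w)=0$. By Lemma~\ref{lem:cell}, applied in each cell, $\Dv$ has a bounded right inverse. Hence $\Lambda(w)=\int p_s\Dv w$ for a unique $p_s\in L^2(\Omega_s^\ve)$.

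Take for $w$ the field $\ve W(x/\ve-k)$ on a single cell, with $W$ from Lemma~\ref{lem:cell}. This gives
\[
\int_{Y_s}\T p_s\,\gamma=\ve\,a(\T v,W)+\int_\Gamma\T h\,Q .
\]
Since $\int_\Gamma Q=\int_{Y_s}\gamma$, we may subtract $\bar h$ on both sides, and \eqref{ps} follows.

Finally, let $W\in\V_\#$. By periodization, $\int W_l(x/\ve)\cdot\nabla\varphi=\iota_l\int Q(x/\ve)\varphi$ for $\varphi\in H^1(\Omega_l^\ve)$ vanishing near $\partial\Omega$. Thus the part $(w_s,0,q_w)$ of $w=\phi W(\cdot/\ve)$ has $\Dv$ equal to $W_s(\cdot/\ve)\cdot\nabla\phi$. Likewise,
\[
-\int_{\Omega_a^\ve}\nabla p_a\cdot w_a=\int_{\Gamma^\ve}p_aq_w+\int_{\Omega_a^\ve}p_aW_a(x/\ve)\cdot\nabla\phi .
\]
Adding this to the identity for $\Lambda$ gives \eqref{osc}.
\end{proof}

\subsection{Existence and estimates for the concentrations}
The next lemma is the only source of the restriction on $m$ in dimension three.

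\begin{lemma}\label{lem:tail}
Given $M,N_0,\delta>0$, there is an $N$, independent of $\ve$, with the following property. If $c\ge0$ on $\Omega_l^\ve$ or on $\Omega$, $\int f(c)\le M$ and $u\in H^1$, then
\[
\int_{\{c>N\}}c^2\le\delta\int_{\{c>N_0\}}\big(u^2+|\nabla u|^2\big).
\]
\end{lemma}

\begin{proof}
Take $\beta>2$ with $\beta^2\ge\Pi(N_0)$. Define $N$ by $\Pi(N)=4\beta^2$, and put $w=(u-\beta)_+$. The exponent $\nu=2+4/d-4/m$ is nonnegative. On $\{c>N\}$ we have $u\le2w$, so $c^2\le Cu^{4/m}\le C\beta^{-\nu}w^{2+4/d}$. By \eqref{GN},
\[
\int_{\{c>N\}}c^2\le C\beta^{-\nu}\|w\|_{L^2}^{4/d}\int_{\{c>N_0\}}\big(u^2+|\nabla u|^2\big).
\]
We have $\|w\|_{L^2}^2\le C(1+M)$. So if $\nu>0$, it suffices to take $\beta$ large. Otherwise $d=2$ and $m=1$. Then $f(c)\ge C^{-1}\Pi(c)\log c$ for large $c$, and $\|w\|_{L^2}^2\le CM/\log\beta$ for large $\beta$.
\end{proof}

\begin{theorem}\label{thm:exist}
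Under Assumption~\ref{ass}, a weak solution exists for every $\ve$. Any family of weak solutions satisfies
\begin{gather}
\|f(c_l^\ve)\|_{L^\infty(0,T;L^1)}+\|u_l^\ve\|_{L^\infty(0,T;L^2)}+\|u_l^\ve\|_{L^2(0,T;H^1)}+\|\T v^\ve\|_{L^2(\Omega_T;X)}+\|p_a^\ve\|_{L^2(0,T;H^1)}\le C,\label{apriori}\\
\lim_{N\to\infty}\ \sup_\ve\iint_{\{c_l^\ve>N\}}(c_l^\ve)^2=0 .\label{equi}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Estimates.} We have $|\nabla\Pi(c_a)|=2u_a|\nabla u_a|$, and $V^\ve$ is uniformly bounded. By \eqref{usc}, \eqref{trace} and Young's inequality, the bracket in \eqref{energy} is at most
\[
\tfrac12\D^\ve+C\Big(1+\sum_l\|u_l\|_{L^2}^2\Big)\le\tfrac12\D^\ve+C(1+\F^\ve).
\]
Gronwall's inequality, Lemmas~\ref{lem:cell} and~\ref{lem:press}, and Poincar\'e's inequality give \eqref{apriori}. Lemma~\ref{lem:tail} then gives \eqref{equi}.

\emph{Approximation.} Fix $\ve$. Let $\chi_N(c)=\min\{1,(2-c/N)_+\}$ and $\Pi_N(c)=\int_0^{c_+}\chi_N\Pi'$. Replace $\Pi$ by $\Pi_N$ in \eqref{wflow}, and $c_lv_l$ by $(c_l)_+\chi_N(c_l)v_l$ in \eqref{wsol}. Evaluate the sources at the positive parts of the concentrations.

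Let $\mathcal Z=\prod_lL^2\big(0,T;L^2(\Omega_l^\ve)\times L^2(\Gamma^\ve)\big)$, and insert a given $\hat c\in\mathcal Z$ into all the nonlinearities. The Lax--Milgram lemma gives $v$, and two linear parabolic problems then give $c_s$ and $c_a$. The nonlinearities are bounded and Lipschitz. So the map $\hat c\mapsto c$ is continuous on $\mathcal Z$, and its range is bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$. This space embeds compactly into $\mathcal Z$, and Schauder's theorem gives a fixed point.

Testing with $\min\{c_l,0\}$ shows that $c_l\ge0$. Testing with $(c_l-j)_+$ for $j\ge\max\{2N,\|c_l^0\|_\infty\}$ removes the convective term and leaves only bounded sources. Hence $c_l$ is bounded, by De Giorgi's iteration \cite[Theorem~II.6.1]{LSU}.

\emph{Energy inequality.} Test the equation for $c_l$ with $f'(c_l+\sigma)$ and let $\sigma\downarrow0$. By \eqref{gibbs} and dominated convergence, the convective term tends to $\iint v_l\cdot\nabla\Pi_N(c_l)$. The dissipation is lower semicontinuous, and the sources are upper semicontinuous. Since $v-V^\ve\in\V^\ve$, the flow equation with $w=v-V^\ve$ gives
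\begin{align*}
\sum_l\int_{\Omega_l^\ve}v_l\cdot\nabla\Pi_N(c_l)&=\int_{\Gamma^\ve}\big(\Pi_N(c_s)-\Pi_N(c_a)\big)q+\int_{\Omega_a^\ve}V^\ve\cdot\nabla\Pi_N(c_a)\\
&=-a^\ve(v,v-V^\ve)+\int_{\Omega_a^\ve}V^\ve\cdot\nabla\Pi_N(c_a).
\end{align*}
We obtain \eqref{energy} with $\nabla\Pi_N(c_a)=2\chi_N(c_a)u_a\nabla u_a$ in place of $\nabla\Pi(c_a)$. Therefore the bounds for $c$, $u$ and $v$ in \eqref{apriori}--\eqref{equi} hold uniformly in $N$.

\emph{The limit $N\to\infty$.} The gradients $\nabla c_l^N$ and the solute fluxes are bounded in $L^1$. By the Aubin--Lions--Simon lemma \cite{Simon}, a subsequence satisfies $c_l^N\to c_l$ a.e. By \eqref{equi} it also converges in $L^2$. By \eqref{GN}, $u_l^N$ is bounded in $L^{2+4/d}$, so it converges strongly in $L^2$ as well as weakly in $L^2(0,T;H^1)$. Consequently its traces converge in $L^2((0,T)\times\Gamma^\ve)$. We may also assume that $v^N\wto v$. These convergences give \eqref{wsol}.

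Since $0\le\Pi_N(c_l^N)\le(u_l^N)^2$, the functions $\Pi_N(c_l^N)$ converge to $\Pi(c_l)$ in $L^1((0,T)\times\Gamma^\ve)$. They are also bounded in $L^1(0,T;L^2(\Gamma^\ve))$. Approximating $q_w$ in $L^2$ by bounded functions, we obtain \eqref{wflow}. In \eqref{energy}, the left side is lower semicontinuous and the two terms containing $V^\ve$ converge. The source terms are handled by \eqref{usc} and Fatou's lemma.
\end{proof}

\section{Derivation of the macroscopic equations}\label{sec:macro}

Let $(c^\ve,v^\ve)$ be any family of weak solutions, with the pressures of Lemma~\ref{lem:press}. Define $Z_l^\ve=\ve^{-1}(\T u_l^\ve-\M u_l^\ve)$. Then
\begin{equation}\label{expand}
\T\Pi(c_l^\ve)=(\M u_l^\ve)^2+\ve\,\Theta_l^\ve,\qquad \Theta_l^\ve=2\,\M u_l^\ve\,Z_l^\ve+\ve(Z_l^\ve)^2 .
\end{equation}
By \eqref{apriori} and \eqref{PW}, $Z_l^\ve$ is bounded in $L^2(\Omega_T;H^1(Y_l))$. The trace embedding $H^1(Y_l)\to L^4(\Gamma)$ gives
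\begin{equation}\label{rem}
\|(Z_l^\ve)^2\|_{L^1(\Omega_T;L^2(\Gamma))}+\|\Theta_l^\ve\|_{L^1(\Omega_T;L^2(\Gamma))}\le C .
\end{equation}

\begin{lemma}\label{lem:conv}
Every sequence $\ve\to0$ has a subsequence along which
\begin{align*}
&\T c_l^\ve\to c_l\ \text{ in }L^2(\Omega_T\times Y_l),&&\T v^\ve\wto v\ \text{ in }L^2(\Omega_T;X),\\
&\T u_l^\ve\to u_l\ \text{ in }L^2(\Omega_T;H^1(Y_l)),&&Z_l^\ve\wto y\cdot\nabla u_l+u_l^1\ \text{ in }L^2(\Omega_T;H^1(Y_l)),\\
&\T p_a^\ve\wto p_a\ \text{ in }L^2(\Omega_T\times Y_a),&&\T\nabla p_a^\ve\wto\nabla p_a+\nabla_yp_a^1\ \text{ in }L^2(\Omega_T\times Y_a).
\end{align*}
Here $u_l=\sqrt{\Pi(c_l)}$ and $p_a$ lie in $L^2(0,T;H^1(\Omega))$, the correctors $u_l^1$ and $p_a^1$ are periodic in $y$, and $v(t,x)\in\V_\#$ a.e. Moreover,
\begin{equation}\label{turgor}
\T p_s^\ve-\M p_a^\ve\to\Pi(c_s)-\Pi(c_a)\quad\text{strongly in }L^1(\Omega_T;L^2(Y_s)).
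\end{equation}
\end{lemma}

\begin{proof}
By \eqref{elem}, \eqref{apriori} and \eqref{equi}, both $\nabla c_l^\ve$ and $c_l^\ve v_l^\ve$ are bounded in $L^1$. By \eqref{PW}, $\M c_l^\ve$ is bounded in $L^1(0,T;BV(\Omega))$, and $\T c_l^\ve-\M c_l^\ve\to0$ in $L^1$. For $\phi\in C^1(\overline\Omega)$,
\[
\Big|\int_{\Omega_l^\ve}c_l^\ve\phi-|Y_l|\int_\Omega\M c_l^\ve\,\phi\Big|\le C\ve\|\phi\|_{C^1}.
\]
Together with \eqref{wsol}, this yields
\[
\int_0^{T-\tau}\|\M c_l^\ve(t+\tau)-\M c_l^\ve(t)\|_{C^1(\overline\Omega)'}\,dt\le C(\tau+\ve).
\]
For each fixed $\ve$ the left side tends to zero as $\tau\to0$. It therefore does so uniformly along a sequence $\ve\to0$. By \cite[Theorem~5]{Simon}, $\M c_l^\ve$ is relatively compact in $L^1(\Omega_T)$.

Thus $\T c_l^\ve\to c_l$ a.e.\ along a subsequence, and in $L^2$ by \eqref{equi}. The bound in $L^{2+4/d}$ gives $\T u_l^\ve\to u_l$ in $L^2$, and $\nabla_y\T u_l^\ve=O(\ve)$. The weak limits come from \eqref{apriori} and Theorem~\ref{thm:unf}. To see that $v\in\V_\#$, test the constraints on $v^\ve-V^\ve$ with $\ve\phi(t,x)\varphi(x/\ve)$, for smooth periodic $\varphi$, and use \eqref{lift}.

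Finally, apply \eqref{ps} with $\bar h=\M p_a^\ve+(\M u_s^\ve)^2-(\M u_a^\ve)^2$. By \eqref{expand}, \eqref{rem} and \eqref{PW}, the right side is $O(\ve)$ in $L^1(\Omega_T)$. This proves \eqref{turgor}.
\end{proof}

We now define the effective coefficients. For $\xi\in\mathbb R^d$ and $W\in\V_\#$, let $\omega_l^\xi$ and $z_l(W)$ in $H^1_\#(Y_l)/\mathbb R$ solve
\begin{equation}\label{correctors}
\int_{Y_l}D_l(\xi+\nabla\omega_l^\xi)\cdot\nabla\varphi=0,\qquad \int_{Y_l}D_l\nabla z_l(W)\cdot\nabla\varphi=\int_{Y_l}W_l\cdot\nabla\varphi
\end{equation}
for all $\varphi\in H^1_\#(Y_l)$. The effective diffusivity is given by $A_l\xi=\int_{Y_l}D_l(\xi+\nabla\omega_l^\xi)$. It is symmetric, and positive definite because $E_l$ is connected. Define $J=(J_0,J_s,J_a):\V_\#\to\mathbb R^{3d}$ by
\[
J_0(W)=\int_{Y_s}W_s+\int_{Y_a}W_a,\qquad J_l(W)\cdot\xi=\int_{Y_l}W_l\cdot(\xi+\nabla\omega_l^\xi).
\]
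For $\lambda=(\lambda_s,\lambda_a)\in[0,\infty)^2$ put
\[
b_l(W,W')=\int_{Y_l}D_l\nabla z_l(W)\cdot\nabla z_l(W'),\qquad a_\lambda=a+\lambda_sb_s+\lambda_ab_a .
\]
The forms $b_l$ are bounded and nonnegative, and $b_l(W,W)=0$ exactly when $Q=0$. For $\Xi\in\mathbb R^{3d}$, let $v(\lambda,\Xi)\in\V_\#$ be the unique solution of the cell problem
\begin{equation}\label{cell}
a_\lambda(v,W)=-\Xi\cdot J(W)\qquad\text{for all }W\in\V_\#,
\end{equation}
and define $\KK(\lambda)\Xi=-J(v(\lambda,\Xi))$. Then
\begin{equation}\label{onsager}
\KK(\lambda)\Xi\cdot\Xi'=a_\lambda\big(v(\lambda,\Xi),v(\lambda,\Xi')\big).
\end{equation}
So $\KK$ is symmetric and positive semidefinite, and it is bounded uniformly in $\lambda$. We denote its $d\times d$ blocks by $\KK_{ij}$, with $i,j\in\{0,s,a\}$. The macroscopic sources are $R_l=|Y_l|F_l+|\Gamma|g_l$.

For given $(c_s,c_a,\Psi)$, write $\Pi_l=\Pi(c_l)$, $\lambda_l=\lambda(c_l)$ and $\Xi=(\nabla\Psi,\nabla\Pi_s,\nabla\Pi_a)$. Set $(U_0,U_s,U_a)=-\KK(\lambda)\Xi$ and
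\[
\F=\sum_l|Y_l|\int_\Omega f(c_l),\qquad \D=\int_\Omega\Big(\KK(\lambda)\Xi\cdot\Xi+\sum_l\rho(c_l)A_l\nabla u_l\cdot\nabla u_l\Big).
\]

\begin{definition}\label{def:macro}
A weak solution of \eqref{macro} is a triple $(c_s,c_a,\Psi)$ with $0\le c_l\in L^2(\Omega_T)$, $\F\in L^\infty(0,T)$, $u_l\in L^2(0,T;H^1(\Omega))$, $\Psi\in L^1(0,T;W^{1,1}(\Omega))$ and $\D\in L^1(0,T)$, such that
\begin{gather}
\int_\Omega U_0\cdot\nabla\phi=\int_\Omega V_D\cdot\nabla\phi,\label{mflow}\\
\int_{\Omega_T}\big(|Y_l|c_l\partial_t\varphi+(c_lU_l-A_l\nabla c_l)\cdot\nabla\varphi+R_l\varphi\big)+|Y_l|\int_\Omega c_l^0\varphi(0)=0,\label{msol}\\
\F(t)+\int_0^t\D\le\F(0)+\int_0^t\!\!\int_\Omega\Big(\sum_lR_lf'(c_l)-V_D\cdot\nabla\Psi\Big).\label{menergy}
\end{gather}
These are required for a.e.\ $t$ and all Lipschitz functions $\phi(x)$ and $\varphi(t,x)$ with $\varphi(T)=0$.
\end{definition}

The boundary conditions contained in this definition are that $U_0$ has normal component $v_D$ and that no solute leaves $\Omega$.

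\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Along any subsequence as in Lemma~\ref{lem:conv}, the limits $c_s$, $c_a$ and $\Psi=p_a-\Pi(c_a)$ form a weak solution of \eqref{macro} on $(0,T)$. The limit flow is $v=v(\lambda,\Xi)$. In particular, the total velocity $v_s^\ve+v_a^\ve$, with each term extended by zero, converges weakly in $L^2(\Omega_T)$ to $U_0$. The pressures satisfy \eqref{turgor}, and
\[
\T p_l^\ve\wto p_l=\Psi+\Pi(c_l)\quad\text{in }L^1(\Omega_T\times Y_l),\qquad l=s,a .
\]
\end{theorem}

\begin{proof}
The statement on the pressures follows from Lemma~\ref{lem:conv}. Put $\theta_l=2u_lu_l^1$. Then $\T\nabla\Pi(c_l^\ve)\wto\nabla\Pi_l+\nabla_y\theta_l$ in $L^1$.

\emph{Step 1: the flow equation.} Use \eqref{osc} with $\phi\in C_c^\infty(\Omega_T)$ and integrate in time. The first term tends to $\int_{\Omega_T}\phi\,a(v,W)$. By \eqref{turgor}, the right side tends to
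\[
\sum_l\int_{\Omega_T}p_l\nabla\phi\cdot\int_{Y_l}W_l=-\sum_l\int_{\Omega_T}\phi\,\nabla p_l\cdot\int_{Y_l}W_l .
\]
By \eqref{expand}, each of the two membrane terms equals
\[
\int_0^T\!\!\int_{\Gamma^\ve}(u_l^\ve)^2\phi\,Q(x/\ve)=\int_{\Omega_T}\int_\Gamma\big(\ve^{-1}(\M u_l^\ve)^2+\Theta_l^\ve\big)\,\T\phi\;Q .
\]
Uniformly in all variables, $\T\phi=\phi(t,\ve[x/\ve])+\ve\,y\cdot\nabla\phi(t,x)+O(\ve^2)$. The term of order $\ve^{-1}$ vanishes, because $\int_\Gamma Q=0$. The contribution of $\ve(Z_l^\ve)^2$ tends to zero by \eqref{rem}. Since $\M u_l^\ve\to u_l$ strongly in $L^2$, the limit is
\[
\int_{\Omega_T}\int_\Gamma\big(y\cdot\nabla(u_l^2\phi)+\phi\,\theta_l\big)Q=\int_{\Omega_T}\phi\int_\Gamma\theta_lQ=\iota_l\int_{\Omega_T}\phi\int_{Y_l}W_l\cdot\nabla_y\theta_l .
\]
The space $\V_\#$ is separable. Hence, for a.e.\ $(t,x)$ and all $W\in\V_\#$,
\begin{equation}\label{twoflow}
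a(v,W)+\sum_l\int_{Y_l}W_l\cdot\big(\nabla\Psi+\nabla\Pi_l+\nabla_y\theta_l\big)=0 .
\end{equation}

\emph{Step 2: the cell problem.} Both $\T c_l^\ve$ and $\T u_l^\ve/\Pi'(\T c_l^\ve)$ converge strongly in $L^2$. So the unfolded solute flux converges weakly in $L^1$ to
\[
j_l=c_lv_l-\frac1{\Pi'(c_l)}D_l(\nabla\Pi_l+\nabla_y\theta_l).
\]
Test \eqref{wsol} with $\ve\phi(t,x)\varphi(x/\ve)$, for smooth periodic $\varphi$. This gives $\int_{Y_l}j_l\cdot\nabla\varphi=0$ for a.e.\ $(t,x)$, and by density for all $\varphi\in H^1_\#(Y_l)$. Multiplying by $\Pi'(c_l)$ and comparing with \eqref{correctors}, we find
\begin{equation}\label{theta}
\theta_l=\omega_l^{\nabla\Pi_l}+\lambda_lz_l(v),
\end{equation}
up to a constant in $y$. Since $\int_{Y_l}W_l\cdot\nabla z_l(v)=b_l(v,W)$, inserting \eqref{theta} into \eqref{twoflow} gives exactly \eqref{cell}. Thus $v=v(\lambda,\Xi)$ and $(U_0,U_s,U_a)=J(v)$.

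\emph{Step 3: the balance laws.} Adding the two constraints on $v^\ve-V^\ve$ gives $\int(v_s^\ve+v_a^\ve-V^\ve)\cdot\nabla\phi=0$. Its limit is \eqref{mflow}. By Step 2 and \eqref{correctors}, for every $\xi\in\mathbb R^d$,
\[
\xi\cdot\int_{Y_l}j_l=\int_{Y_l}j_l\cdot(\xi+\nabla\omega_l^\xi)=\xi\cdot(c_lU_l-A_l\nabla c_l).
\]
Along a further subsequence, $\T c_l^\ve\to c_l$ a.e.\ on $\Omega_T\times Y_l$ and on $\Omega_T\times\Gamma$. So the bounded sources converge, and the limit of \eqref{wsol} is \eqref{msol}.

\emph{Step 4: the energy inequality.} We have $\F^\ve(0)\to\F(0)$. By Fatou's lemma, $\liminf\F^\ve(t)\ge\F(t)$ for a.e.\ $t$. Next,
\[
\T\big(\sqrt{\rho(c_l^\ve)}\,\nabla u_l^\ve\big)\wto\sqrt{\rho(c_l)}\,(\nabla u_l+\nabla_yu_l^1)\quad\text{in }L^2 .
\]
Where $c_l>0$, \eqref{theta} and the first equation of \eqref{correctors} give
\[
\rho(c_l)\int_{Y_l}D_l(\nabla u_l+\nabla_yu_l^1)\cdot(\nabla u_l+\nabla_yu_l^1)=\rho(c_l)A_l\nabla u_l\cdot\nabla u_l+\lambda_lb_l(v,v).
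\]
Where $c_l=0$, the right side vanishes a.e.\ and the left side is nonnegative. By weak lower semicontinuity and \eqref{onsager}, $\liminf\int_0^t\D^\ve\ge\int_0^t\D$.

By Lemma~\ref{lem:press} and \eqref{lift}, the two terms of \eqref{energy} that contain $V^\ve$ satisfy
\[
-\int_0^t\!\!\int_{\Omega_a^\ve}V^\ve\cdot\nabla\big(p_a^\ve-\Pi(c_a^\ve)\big)\to-\int_0^t\!\!\int_\Omega V_D\cdot\nabla\Psi .
\]
The majorants $C(1+(\T u_l^\ve)^2)$ in \eqref{usc} converge in $L^1$, both in the bulk and on $\Gamma$. By Fatou's lemma, the upper limit of the source terms is therefore at most $\iint\sum_lR_lf'(c_l)$. This proves \eqref{menergy}.
\end{proof}

\begin{remark}
In this section the condition $m>6/5$ was used only through \eqref{equi}. So Theorem~\ref{thm:main} also holds for the linear law in three dimensions, for every family of weak solutions that satisfies \eqref{equi}. We do not know whether \eqref{equi} always holds in that case.
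\end{remark}

\section{Properties of the macroscopic model}\label{sec:prop}

\subsection{Conductivity and reflection coefficient}
The permeabilities of the two networks with sealed membranes are defined by
\[
K_l^\infty\xi\cdot\xi=\max\Big\{2\xi\cdot\int_{Y_l}W_l-a(W,W):\ W\in\V_\#\text{ has only the component }W_l\Big\}.
\]
The next theorem shows in particular that $\KK_{00}$ is invertible. With $\Sigma=I-\KK_{00}^{-1}\KK_{0a}$, the water flux takes the Kedem--Katchalsky form
\begin{equation}\label{KKform}
U_0=-\KK_{00}\big(\nabla p_a-\Sigma\,\nabla\Pi_a\big)-\KK_{0s}\nabla\Pi_s .
\end{equation}
Thus $\KK_{00}$ is the hydraulic conductivity of the tissue, and $\Sigma$ is its reflection coefficient for the apoplastic solute. Where the concentration gradients vanish, the symmetry of $\KK$ gives $U_a=(I-\Sigma)^{\mathsf T}U_0$. So the same tensor governs osmosis and the sieving of solute.

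\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item[(i)] $\KK$ is a smooth function of $\lambda\in[0,\infty)^2$, and
\[
\partial_{\lambda_l}\KK\,\Xi\cdot\Xi=-b_l(v,v)\le0,\qquad v=v(\lambda,\Xi).
\]
Equality holds exactly when no water crosses the membrane in the flow $v$. For $d=3$, $\KK_{00}(0,0)$ is the permeability tensor of \cite{CKP}.
\item[(ii)] The matrices $K_l^\infty$ are positive definite. For $\Xi=(\xi_0,\xi_s,\xi_a)$,
\[
\KK(\lambda)\Xi\cdot\Xi\ge\sum_lK_l^\infty(\xi_0+\xi_l)\cdot(\xi_0+\xi_l),
\]
and the left side tends to the right side as $\lambda_s+\lambda_a\to\infty$.
\item[(iii)] Suppose that $K_a=\alpha D_a$ for a constant $\alpha$, as for a homogeneous isotropic wall. Then
\[
\Sigma(\lambda)=\KK_{00}(\lambda)^{-1}\big(\KK_{00}(\lambda)-K_a^\infty\big),
\]
and the eigenvalues of $\Sigma$ lie in $(0,1)$.
\item[(iv)] Suppose that $K_a$ is a constant multiple of the identity and that $\|K_p\|_\infty$ is sufficiently small. Then $\KK_{00}(\lambda)\xi\cdot\xi$ is strictly decreasing in $\lambda_s$ and in $\lambda_a$, for every $\xi\ne0$.
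\end{enumerate}
\end{theorem}

Part (iii) says that the reflection coefficient is the share of the conductivity not carried by the walls alone. This is the formula of the composite transport model \cite{SteudlePeterson}. Part (iv) shows that the dependence on concentration is really present when the plasmodesmata conduct weakly.

\begin{proof}
(i) The operator of \eqref{cell} is affine in $\lambda$ and uniformly coercive, so $v$ is smooth in $\lambda$. Differentiating \eqref{cell} and testing with $v$ gives the formula. For $\lambda=0$ and $\Xi=(-e_i,0,0)$, \eqref{cell} is the weak form of the cell problem that defines the permeability in \cite[Section~5]{CKP}.

(ii) Problem \eqref{cell} is equivalent to
\begin{equation}\label{max}
\KK(\lambda)\Xi\cdot\Xi=\max_{W\in\V_\#}\big\{2\,\Xi\cdot J(W)-a_\lambda(W,W)\big\}.
\end{equation}
On the subspace $Q=0$ we have $b_l=0$ and $J_l(W)=\int_{Y_l}W_l$, and the two phases decouple. This gives the inequality. The maximizers in \eqref{max} are bounded in $X$ and satisfy $\lambda_lb_l(W,W)\le C$. As $\lambda_s+\lambda_a\to\infty$, their weak limit points therefore have $Q=0$. Weak lower semicontinuity of $a$ gives the convergence.

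For positivity, join a point $y_0$ to $y_0+e_i$ by a curve in $E_l$. Periodize and mollify its tangent measure. This gives a smooth periodic divergence free field, supported in $E_l$, with integral $e_i$ over a cell. For $l=s$, add a divergence free field in $H^1(Y_z)$ whose trace cancels the tangential trace and has no normal part. This changes neither the constraint nor the integral. So every mean flux is attained, and $K_l^\infty>0$.

(iii) For $\Xi=(0,0,\xi)$, the triple $v=\big(0,-K_a(\xi+\nabla\omega_a^\xi),0\big)$ belongs to $\V_\#$. It solves \eqref{cell} for every $\lambda$. Hence $\KK_{0a}=\alpha A_a$ does not depend on $\lambda$, and letting $\lambda_s\to\infty$ in (ii) identifies it with $K_a^\infty$. The bounds on the eigenvalues follow from $\KK_{00}\ge K_a^\infty+K_s^\infty$ and the positivity of both terms.

(iv) Take $\Xi=(\xi,0,0)$. If the derivative in (i) vanishes at some $\lambda$, then $v$ has $Q=0$ and solves \eqref{cell} for every $\lambda$. Then $\KK_{00}(0)\xi\cdot\xi=(K_a^\infty+K_s^\infty)\xi\cdot\xi$ by (ii). We show that this is impossible.

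For $W=(W_s,0,0)\in\V_\#$ we have $\xi\cdot\int_{Y_s}W_s=\int_{Y_p}W_s\cdot\big(\xi-\nabla(\zeta\,\xi\cdot y)\big)$. Hence $K_s^\infty\le C\|K_p\|_\infty I$, with $C$ depending only on the geometry. Let $K^1\xi\cdot\xi$ be the maximum in \eqref{max}, for $\lambda=0$, over the fields with $W_s=0$ in $Y_p$. Then $K_a^\infty\le K^1\le\KK_{00}(0)$, and $K^1$ does not depend on $K_p$. It suffices to prove that $K^1-K_a^\infty$ is positive definite.

Otherwise, for some $\xi\neq0$, the maximizer for $K^1$ is the purely apoplastic flow $(0,K_a\nabla\psi,0)$. Here $\psi-\xi\cdot y$ is periodic, and $\psi$ is harmonic in $E_a$ with $\partial_n\psi=0$ on $\Gamma$. The Euler--Lagrange equation reads $\int_{Y_a}W_a\cdot\nabla\psi=\xi\cdot J_0(W)$. Since $\xi\cdot\int_{Y_z}W_s=\int_\Gamma Q\,\xi\cdot y$, it reduces to $\int_\Gamma Q\psi=0$. Every smooth $Q$ of mean zero occurs, so $\psi$ is constant on $\Gamma$. By unique continuation $\psi$ is constant in $E_a$, which contradicts $\xi\ne0$.
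\end{proof}

\subsection{Uniqueness and convergence of the whole family}
We use the relative energy method for gradient flows, as in \cite{LT}.

\begin{theorem}\label{thm:unique}
Let Assumption~\ref{ass} hold. Suppose that $(\bar c,\bar\Psi)$ satisfies \eqref{mflow} and \eqref{msol}, with $\bar c_l\in W^{1,\infty}(\Omega_T)$, $\inf\bar c_l>0$ and $\nabla\bar\Psi\in L^\infty(\Omega_T)$. Then every weak solution with the same data has $c=\bar c$ and $\nabla\Psi=\nabla\bar\Psi$. The convergences of Theorem~\ref{thm:main} hold for the whole family $\ve\to0$. Moreover, $\T v^\ve\to v$ strongly in $L^2((0,t)\times\Omega;X)$ for every $t<T$.
\end{theorem}

\begin{proof}
Bars denote quantities evaluated at $(\bar c,\bar\Psi)$. Let $v$ and $\bar v$ be the two cell flows; $\bar v$ is bounded in $X$. We omit the index $l$ in expressions that involve only one phase. Put $G=\nabla c/c$ where $c>0$, and $G=0$ elsewhere. Then $\nabla c=cG$, $\nabla\Pi=\lambda G$ and $\rho A\nabla u\cdot\nabla u=\lambda AG\cdot G$ a.e. Define
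\[
e=f(c)-f(\bar c)-f'(\bar c)(c-\bar c),\qquad r=\Pi-\bar\Pi-\bar\Pi'(c-\bar c),\qquad H=\sum_l|Y_l|\int_\Omega e_l .
\]
For $c$ in a bounded set, $e\ge C^{-1}|c-\bar c|^2$. For $c$ outside $I=[\frac12\inf\bar c,\,2\sup\bar c]$, we have $1+\Pi(c)\le Ce$. Since $\Pi\in C^2$, these two bounds give
\begin{equation}\label{rel}
|r|+\frac{(\lambda-\bar\lambda)^2}{1+\lambda}+\frac{c\,(\Pi'-\bar\Pi')^2}{\Pi'}+\min\{1,|c-\bar c|^2\}\le Ce .
\end{equation}

By \eqref{gibbs}, $e=f(c)-cf'(\bar c)+\bar\Pi-\Pi(1)$. We estimate the first term by \eqref{menergy}, and evaluate the second by \eqref{msol} with the test function $f'(\bar c)$. What remains is
\[
-|Y_l|(c-\bar c)f''(\bar c)\,\partial_t\bar c=-|Y_l|\Big(\varphi-\frac r{\bar c}\Big)\partial_t\bar c,\qquad\text{where }\varphi=\frac{\Pi-\bar\Pi}{\bar c}.
\]
All terms in the equation for $\bar c$ are bounded, so we may test it with $\varphi\in L^1(0,T;W^{1,1})$. For a.e.\ $t$ this gives
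\[
H(t)\le\int_0^t\!\!\int_\Omega\Big(-a_\lambda(v,v)-V_D\cdot\nabla\Psi+\sum_lN_l\Big),
\]
where, with $S=R\,(f'(c)-f'(\bar c))-\bar R\varphi$,
\[
N=-\lambda AG\cdot G-c\bar\Pi'(U-AG)\cdot\bar G-(\bar U-A\bar G)\cdot\big(\lambda G-\bar\lambda\bar G-(\Pi-\bar\Pi)\bar G\big)+|Y_l|\frac{r\,\partial_t\bar c}{\bar c}+S .
\]
Rearranging,
\begin{equation}\label{N}
\begin{aligned}
N={}&-\lambda A(G-\bar G)\cdot(G-\bar G)-U\cdot\nabla\bar\Pi-\bar U\cdot\nabla(\Pi-\bar\Pi)\\
&-c(\Pi'-\bar\Pi')A(G-\bar G)\cdot\bar G-(c-\bar c)\bar\Pi'(U-\bar U)\cdot\bar G\\
&+r\big(\bar U\cdot\bar G-A\bar G\cdot\bar G+|Y_l|\partial_t\bar c/\bar c\big)+S .
\end{aligned}
\end{equation}
The two cell problems \eqref{cell} show that
\[
-\sum_l\big(U_l\cdot\nabla\bar\Pi_l+\bar U_l\cdot\nabla(\Pi_l-\bar\Pi_l)\big)=a_{\bar\lambda}(\bar v,v-\bar v)+a_\lambda(v,\bar v)+(U_0-\bar U_0)\cdot\nabla\bar\Psi+\bar U_0\cdot\nabla\Psi .
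\]
By \eqref{mflow}, the last two terms have integral $\int_\Omega V_D\cdot\nabla\Psi$, which cancels the boundary work. Also,
\[
-a_\lambda(v,v)+a_\lambda(v,\bar v)+a_{\bar\lambda}(\bar v,v-\bar v)=-a_\lambda(v-\bar v,v-\bar v)-\sum_l(\lambda_l-\bar\lambda_l)\,b_l(\bar v,v-\bar v).
\]
The terms with a good sign therefore add up to $-\mathcal E$, where
\[
\mathcal E=a_\lambda(v-\bar v,v-\bar v)+\sum_l\lambda_lA_l(G_l-\bar G_l)\cdot(G_l-\bar G_l).
\]

We estimate the other terms. First, $S_l\le C(e_s+e_a)$. For $c_l\notin I$, this follows from \eqref{usc}. For $c_l\in I$, it follows from $\varphi=f'(c)-f'(\bar c)+O(|c-\bar c|^2)$, from \eqref{rel}, and from the fact that $R_l$ is bounded and Lipschitz. Next, $(1+\lambda_l)\,b_l\le Ca_\lambda$ as quadratic forms, and $|U-\bar U|^2\le C\mathcal E$. By Young's inequality and \eqref{rel}, all remaining terms, including the last two lines of \eqref{N}, are bounded by
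\[
\tfrac12\mathcal E+C\sum_l\big(e_l+|c_l-\bar c_l|^2\big).
\]
On $\{c>2\sup\bar c\}$ we have $u^2+|\nabla u|^2\le C(e+\lambda|G-\bar G|^2)$. So Lemma~\ref{lem:tail}, with $N_0=2\sup\bar c$, gives for every $\delta>0$
\[
\int_\Omega|c_l-\bar c_l|^2\le\delta\int_\Omega\mathcal E+C_\delta H .
\]
Choosing $\delta$ small, we obtain $H(t)+\frac14\int_0^t\int_\Omega\mathcal E\le C\int_0^tH$. By Gronwall's inequality, $c=\bar c$ and $v=\bar v$. Since $\KK_{00}$ is invertible, $\nabla\Psi=\nabla\bar\Psi$. The normalization $\int_\Omega p_a=0$ fixes the additive constant, so the whole family converges.

Finally, testing the equations for $\bar c_l$ with $f'(\bar c_l)$ shows that \eqref{menergy} holds with equality. Step 4 in the proof of Theorem~\ref{thm:main} then gives $\limsup\int_0^t\D^\ve\le\int_0^t\D$ for a.e.\ $t$, along a subsequence of any given sequence. Each of the three terms of $\D^\ve$ is lower semicontinuous, and the lower bounds add up to $\int_0^t\D$. Therefore $\int_0^ta^\ve(v^\ve,v^\ve)\to\int_0^t\int_\Omega a(v,v)$, and the weak convergence of $\T v^\ve$ is strong.
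\end{proof}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

For a function $w$ on $\Omega_l^\ve$ or on $\Gamma^\ve$, put $\T w(x,y)=w(\ve[x/\ve]+\ve y)$, where $[x/\ve]$ is the componentwise integer part. For $w$ on $\Omega_l^\ve$, let $\M w(x)$ be the mean of $\T w(x,\cdot)$ over $Y_l$. Time is a parameter. We have
\[
\int_{\Omega_l^\ve}w=\int_{\Omega\times Y_l}\T w,\qquad \ve\int_{\Gamma^\ve}w=\int_{\Omega\times\Gamma}\T w,\qquad \nabla_y\T w=\ve\,\T\nabla w .
\]
Poincar\'e's inequality on one cell and on two adjacent cells gives, for $p=1,2$,
\begin{equation}\label{PW}
\|\T w-\M w\|_{L^p(\Omega;W^{1,p}(Y_l))}\le C\ve\|\nabla w\|_{L^p(\Omega_l^\ve)},\qquad |D\M w|(\Omega)\le C\|\nabla w\|_{L^1(\Omega_l^\ve)} .
\end{equation}
The $W^{1,1}$ trace inequality on one cell, applied to $w^2$, gives
\begin{equation}\label{trace}
\ve\|w\|_{L^2(\Gamma^\ve)}^2\le C\|w\|_{L^2(\Omega_l^\ve)}\big(\|w\|_{L^2(\Omega_l^\ve)}+\ve\|\nabla w\|_{L^2(\Omega_l^\ve)}\big).
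\end{equation}
Apply the Sobolev inequality to $\M w$ in $BV(\Omega)$, and to $w-\M w$ in each cell. This yields $\|w\|_{L^{d/(d-1)}}\le C\|w\|_{W^{1,1}}$ on $\Omega_l^\ve$. We use it for $w^2$ if $d=2$, and for $w^4$ if $d=3$. After interpolation,
\begin{equation}\label{GN}
\int_{\Omega_l^\ve}|w|^{2+4/d}\le C\|w\|_{L^2(\Omega_l^\ve)}^{4/d}\|w\|_{H^1(\Omega_l^\ve)}^2 .
\end{equation}
Estimate \eqref{PW} also gives a uniform Poincar\'e inequality in $L^1(\Omega_l^\ve)$. Interpolation with \eqref{GN} then gives one in $L^2(\Omega_l^\ve)$.

\begin{theorem}[\cite{Allaire,CDDGZ}]\label{thm:unf}
Let $w^\ve$ be bounded in $L^2(0,T;H^1(\Omega_l^\ve))$. There are $w\in L^2(0,T;H^1(\Omega))$ and $w^1\in L^2(\Omega_T;H^1_\#(Y_l))$ such that, along a subsequence,
\[
\T w^\ve\wto w,\qquad \T\nabla w^\ve\wto\nabla w+\nabla_yw^1\qquad\text{in }L^2(\Omega_T\times Y_l).
\]
\end{theorem}

By \eqref{PW}, and after adding to $w^1$ a function of $(t,x)$, it follows that $\ve^{-1}(\T w^\ve-\M w^\ve)\wto y\cdot\nabla w+w^1$ in $L^2(\Omega_T;H^1(Y_l))$.

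\end{document}
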